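\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\detp}{\operatorname{det}^{+}}
\title[Pseudoconvexity along flows by Levi curvatures]{Pseudoconvexity along flows by Levi curvatures in $\C^n$: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the flow of real hypersurfaces by the trace of the Levi form, studied by S{\l}odkowski--Tomassini and Huisken--Klingenberg, does not preserve pseudoconvexity in $\C^n$ for any $n\geq 3$, while the flow by the cube root of the trace does. More generally, for $1\leq j\leq n-2$, the level set flow by the $p$-th power of the $j$-th Levi curvature preserves pseudoconvexity if and only if $p\leq 1/(j+2)$. Preservation holds for all bounded pseudoconvex open sets and for all time. We prove it by approximating the flow with sublevel sets of averaged Bergman kernels. We also determine the speeds, homogeneous of degree at least one, whose flows preserve pseudoconvexity.
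\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether pseudoconvexity is preserved when the boundary of a domain in $\C^n$ moves by its Levi curvature. Let $n\geq2$, and let $\phi$ be a real $C^2$ function with $\nabla\phi\neq0$ at a given point. At this point we put
\begin{align*}
\partial\phi(v)=\sum_a\phi_{z_a}v_a,\qquad L_\phi(v)=\sum_{a,b}\phi_{z_a\bar z_b}v_a\bar v_b,\qquad H=\ker\partial\phi ,
\end{align*}
so that $|\nabla\phi|=2|\partial\phi|$. The eigenvalues of the Hermitian form $|\partial\phi|^{-1}L_\phi|_H$ are the \emph{Levi eigenvalues} of the level set of $\phi$. We denote them by $\lambda[\phi]\in\R^{n-1}$. They are all equal to $1$ on the unit sphere. We study the equation
\begin{align}\label{flow}
\partial_tu=|\nabla u|\,f(\lambda[u])\quad\text{in }\C^n\times(0,\infty),
\end{align}
under which the boundary of each sublevel set of $u$ moves inward with normal velocity $f(\lambda)$. The function $f:\R^{n-1}\to\R$ is called a \emph{speed}, and is always assumed to be
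\begin{itemize}
\item continuous and symmetric,
\item nondecreasing in each variable,
\item of polynomial growth.
\end{itemize}
Let $\sigma_j$ be the $j$-th elementary symmetric function and let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$. For $p>0$, a speed is \emph{of type $(j,p)$} if $f=\sigma_j^p$ on $\Gamma_j$ and $f\leq0$ outside $\Gamma_j$. The \emph{Levi flow} is the flow with speed $f=\sigma_1$, which is of type $(1,1)$.

The Levi flow is the complex counterpart of the mean curvature flow. A basic fact about the latter is that it preserves convexity, which is the starting point of Huisken's theorem \cite{Hu84}. Convexity is also preserved by all positive powers of the mean curvature \cite{Sc05}. For general speeds, preservation and loss of convexity were investigated by Andrews, McCoy and Zheng \cite{AMZ13}. The corresponding property of a flow by Levi curvature is the preservation of pseudoconvexity.

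Huisken and Klingenberg \cite{HK99} proved short time existence of the smooth Levi flow of a closed hypersurface in every dimension, and showed that in $\C^2$ a pseudoconvex hypersurface stays pseudoconvex. The weak theory in $\C^2$ is due to S{\l}odkowski and Tomassini \cite{ST97,ST00,ST01}, who used the level set method of \cite{CGG91,ES91}. They proved that the evolution of the closure of a bounded pseudoconvex domain with $C^3$ boundary stays inside that closure, whereas pseudoconcave points move outward. Tomassini later treated evolutions with a fixed part in $\C^n$ \cite{To12} and evolutions in $\mathbb P^2$ \cite{To21}.

For $n=2$ there is a single Levi eigenvalue, so pseudoconvexity only says that the velocity has a sign. This is no longer so for $n\geq3$. To our knowledge, it has remained open whether the Levi flow preserves pseudoconvexity in these dimensions.

We work with weak solutions, so that our statements apply to rough initial sets and beyond singular times. Pseudoconvex open sets are allowed to be disconnected or empty.

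\begin{definition}
Let $\Omega\subset\C^n$ be a bounded open set, and let $u$ be the viscosity solution of \eqref{flow} with $u(\cdot,0)=-\dist(\cdot,\C^n\setminus\Omega)$. The \emph{evolution} of $\Omega$ is the family $\Omega_t=\{u(\cdot,t)<0\}$. The speed $f$ \emph{preserves pseudoconvexity} if $\Omega_t$ is pseudoconvex for all $t>0$ whenever $\Omega$ is bounded and pseudoconvex.
\end{definition}

Our first theorem answers the question for the Levi flow and finds the exponent at which the answer changes.

\begin{theorem}\label{main1}
Let $n\geq3$, $1\leq j\leq n-2$, and let $f$ be a speed of type $(j,p)$.
\begin{itemize}
\item[(i)] If $p\leq\frac1{j+2}$, then $f$ preserves pseudoconvexity.
\item[(ii)] If $p>\frac1{j+2}$, then there is a bounded pseudoconvex domain $\Omega$ with smooth boundary such that $\Omega_t$ fails to be pseudoconvex for all small $t>0$. There is also a bounded strictly pseudoconvex domain with smooth boundary whose evolution does not stay pseudoconvex.
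\end{itemize}
In particular, the Levi flow does not preserve pseudoconvexity in any dimension $n\geq3$.
\end{theorem}

The loss in (ii) is not caused by singularities. The first domain is the image of a convex domain under a quadratic automorphism of $\C^n$, and the smooth solution of \cite{HK99} starting from its boundary loses pseudoconvexity at once (Remark \ref{smooth}).

The number $j+2$ is the order of blow-up of the Bergman kernel at a strictly pseudoconvex boundary point in dimension $j+1$, and this is how it enters the proof of (i). We average the Bergman kernels of the $(j+1)$-dimensional slices through a point, and remove the points where the average is large. This operation preserves pseudoconvexity by a theorem of Berndtsson \cite{Be06}. We show that its iterates converge to the flow (Theorem \ref{convergence}). Approximating a curvature flow by a monotone operation on sets is a familiar idea; see \cite{Ev93} for the mean curvature flow and \cite{Mo98} for the affine flow of plane curves. We pass to the limit by the method of Barles and Souganidis \cite{BS91}. For $j=n-1$, the quantity $\sigma_j^{1/(j+2)}$ is, up to a constant, the density of Fefferman's hypersurface measure \cite{Fe79}.

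The second theorem concerns general speeds. Its first part includes all powers of the Levi determinant $\sigma_{n-1}$, the case left out of Theorem \ref{main1}.

\begin{theorem}\label{main2}
Let $f$ be a speed, and consider the condition
\begin{align}\label{vanishing}
f(\lambda)=0\quad\text{whenever }\min_a\lambda_a=0.
\end{align}
\begin{itemize}
\item[(i)] If $n\geq2$ and \eqref{vanishing} holds, then $f$ preserves pseudoconvexity.
\item[(ii)] If $n\geq3$ and $f$ is positively homogeneous of degree $d\geq1$, then $f$ preserves pseudoconvexity only if \eqref{vanishing} holds.
\end{itemize}
\end{theorem}

\medskip
\textbf{Organization.} Section 2 collects facts on level set flows, pseudoconvex sets and Bergman kernels, together with an inequality for $\sigma_j$. Section 3 introduces the approximation scheme and computes its action on smooth functions. The parts (i) of both theorems are proved in Section 4, and the parts (ii) in Section 5.

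\section{Preliminaries}

\subsection{Level set flows}
We write $F[\phi]=|\nabla\phi|f(\lambda[\phi])$. This operator is degenerate elliptic, it is continuous where $\nabla\phi\neq0$, and it is geometric: $F[\theta\circ\phi]=\theta'(\phi)F[\phi]$ if $\theta'>0$. We use viscosity solutions in the sense of Ishii and Souganidis \cite{IS95}. A continuous function $u$ is a subsolution if, at each local maximum of $u-\phi$ with $\phi\in C^2$,
\begin{itemize}
\item $\partial_t\phi\leq F[\phi]$ in the case $\nabla\phi\neq0$,
\item $\partial_t\phi\leq0$ in the case that $\nabla\phi=0$ and $\phi$ is admissible.
\end{itemize}
For supersolutions one takes local minima and reverses the inequalities. Admissibility is a flatness condition at the zeros of $\nabla\phi$. We only need to know that, since $f$ has polynomial growth, there is an even integer $m$ for which the functions $N|x-y|^m+b(t)$ are admissible, where $N>0$ and $b$ is smooth.

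\begin{lemma}[{\cite{IS95}, \cite[Chapters 2--4]{Gi06}}]\label{viscosity}
Consider functions that are bounded and uniformly continuous on $\C^n\times[0,T]$ for every $T$.
\begin{itemize}
\item[(a)] Each bounded uniformly continuous initial function has a unique solution of \eqref{flow}.
\item[(b)] A subsolution that lies below a supersolution at $t=0$ stays below it as long as both are defined.
\item[(c)] Composition with a continuous nondecreasing function preserves subsolutions and supersolutions, also locally.
\item[(d)] If $u$ is a solution and $\Omega=\{u(\cdot,0)<0\}$ is bounded, then $\{u(\cdot,t)<0\}=\Omega_t$.
\end{itemize}
\end{lemma}

\subsection{Pseudoconvex sets}
Let $\Delta$ be the unit disc. By a \emph{disc} we mean a holomorphic immersion of a neighborhood of $\overline\Delta$ into $\C^n$. The following facts are classical; see \cite[Chapter 4]{Ho94}.
\begin{itemize}
\item[(P1)] An open set $G$ is pseudoconvex if and only if it satisfies the continuity principle: for each continuous family of discs $\gamma_s$, $0\leq s\leq1$, with $\gamma_0(\overline\Delta)\subset G$ and $\gamma_s(\partial\Delta)\subset G$ for all $s$, one has $\gamma_1(\overline\Delta)\subset G$.
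\item[(P2)] If $G\neq\C^n$ is pseudoconvex, then $-\log\dist(\cdot,\C^n\setminus G)$ is plurisubharmonic on $G$.
\item[(P3)] If $G$ is pseudoconvex and $\psi$ is plurisubharmonic on $G$, then $\{\psi<0\}$ is pseudoconvex.
\item[(P4)] An increasing union of pseudoconvex open sets is pseudoconvex.
\end{itemize}

\begin{definition}
We denote by $\mathcal Q$ the class of bounded continuous functions $u:\C^n\to\R$ such that $\{u<c\}$ is pseudoconvex for every $c\in\R$.
\end{definition}

By (P2) and (P3), $-\dist(\cdot,\C^n\setminus\Omega)\in\mathcal Q$ for every bounded pseudoconvex open set $\Omega$.

\begin{lemma}\label{classQ}
The class $\mathcal Q$ has the following properties.
\begin{itemize}
\item[(a)] It is closed under uniform limits.
\item[(b)] If $u\in\mathcal Q$, $\phi\in C^2$, and $u-\phi$ has a local maximum at a point $x_0$ with $\nabla\phi(x_0)\neq0$, then $L_\phi|_H\geq0$ at $x_0$.
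\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $u_i\in\mathcal Q$ and $|u_i-u|\leq\varepsilon_i=3^{-i}$. The pseudoconvex sets $G_i=\{u_i<c-2\varepsilon_i\}$ satisfy
\begin{align*}
\{u<c-3\varepsilon_i\}\subset G_i\subset\{u<c-\varepsilon_i\}\subset G_{i+1}.
\end{align*}
Their union is $\{u<c\}$, and (P4) applies.

For (b), we may assume $\phi(x_0)=u(x_0)=c$. Near $x_0$ the set $\{\phi<c\}$ is contained in $G=\{u<c\}$, while $x_0\notin G$. Suppose that $L_\phi(v)<0$ for some $v\in H$. Since $\partial\phi(x_0)\neq0$, there is a vector $w$ such that $\gamma(\zeta)=x_0+\zeta v+\zeta^2w$ satisfies
\begin{align*}
\phi(\gamma(\zeta))=c+L_\phi(v)|\zeta|^2+o(|\zeta|^2).
\end{align*}
Restrict $\gamma$ to a small closed disc. Its boundary then lies in $G$, and the whole translate $\gamma-s\nabla\phi(x_0)$ lies in $G$ for all small $s>0$. Now (P1) gives $x_0\in G$, a contradiction.
\end{proof}

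The next lemma lets us replace $f$ by the speed $f_+=\max(f,0)$.

\begin{lemma}\label{positivepart}
Assume $f(0)=0$. Let $u$ be a solution of \eqref{flow} for the speed $f_+$, with $u(\cdot,t)\in\mathcal Q$ for all $t$. Then $u$ is also a solution for the speed $f$.
\end{lemma}

\begin{proof}
It is a supersolution because $f\leq f_+$. By Lemma \ref{classQ}(b), the subsolution property only involves Levi eigenvalues in $[0,\infty)^{n-1}$, where $f=f_+$.
\end{proof}

\subsection{Bergman kernels}
For a bounded open set $U$ in a Hermitian vector space $P$ of dimension $k$, the Bergman kernel on the diagonal is
\begin{align*}
K_U(w)=\sup\Big\{|g(w)|^2~:~g\in\mathcal O(U),\ \int_U|g|^2\leq1\Big\}.
\end{align*}
It depends only on the component of $U$ containing $w$. It decreases when $U$ increases, it converges along increasing exhaustions of $U$, and it transforms by the squared modulus of the Jacobian under biholomorphisms. We use Berndtsson's theorem, which extends a result of Maitani and Yamaguchi \cite{MY04}.

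\begin{theorem}[{\cite[Theorem 1.1]{Be06}}]\label{berndtsson}
Let $\mathcal D\subset\C^n\times P$ be a pseudoconvex open set with bounded slices $\mathcal D_x=\{w:(x,w)\in\mathcal D\}$. Then $(x,w)\mapsto\log K_{\mathcal D_x}(w)$ is plurisubharmonic on $\mathcal D$.
\end{theorem}

All our estimates of the kernel come from the following formula.

\begin{lemma}\label{ellipsoid}
Let $B$ be a positive definite Hermitian form on $P$, let $\ell$ be a complex linear form on $P$, and let $a>0$. For the ellipsoid $E=\{w\in P:2\re\ell(w)+B(w)<a\}$,
\begin{align*}
K_E(0)=\frac{k!}{\pi^k}\,\frac{a\det B+|\ell|^2\det(B|_{\ker\ell})}{a^{k+1}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\beta$ be the norm of $\ell$ with respect to $B$. In $B$-orthonormal coordinates, $E$ is a ball of radius $R=(a+\beta^2)^{1/2}$ whose center is at distance $\beta$ from $0$. Hence
\begin{align*}
K_E(0)=\frac{k!}{\pi^k}\,\frac{R^2\det B}{(R^2-\beta^2)^{k+1}}.
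\end{align*}
Cramer's rule gives $\beta^2\det B=|\ell|^2\det(B|_{\ker\ell})$.
\end{proof}

\subsection{Elementary symmetric functions}
Let $V$ be a Hermitian vector space of dimension $e$. We apply $\sigma_j$ and $\Gamma_j$ to Hermitian forms on $V$ through their eigenvalues. Recall from \cite{Ga59,CNS85} that $\Gamma_j$ is a connected component of $\{\sigma_j>0\}$ and is stable under adding a positive semidefinite form.

Put $s_j=\sigma_j/\binom ej$. Since $\sigma_j(A)$ is the sum of the principal $j\times j$ minors of $A$ in any orthonormal basis,
\begin{align}\label{average}
s_j(A)=\int\det(A|_Q)\,dQ ,
\end{align}
where $dQ$ is the invariant probability measure on the Grassmannian of $j$-planes in $V$. Let $\detp$ be the determinant on positive definite forms and $0$ on all other forms. We define
\begin{align*}
s_j^+(A)=\int\detp(A|_Q)\,dQ .
\end{align*}
Thus $s_j^+(A)=s_j(A)$ for $A\geq0$. To handle test functions with indefinite Levi form, we need an inequality on the larger cone $\Gamma_j$.

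\begin{lemma}\label{algebra}
If $A\in\Gamma_j$, then $s_j^+(A)\geq s_j(A)$.
\end{lemma}

\begin{proof}
This is clear for $j=1$, and we use induction on $j$, in all dimensions at once. Let $j\geq2$. For almost every unit vector $v$, the number $a(v)=A(v,v)$ is nonzero. For such $v$ set
\begin{align*}
A_v=A-\frac{|A(\cdot,v)|^2}{a(v)},\qquad A_v'=A_v|_{v^\perp}.
\end{align*}
The vector $v$ lies in the kernel of $A_v$, so $\sigma_i(A_v')=\sigma_i(A_v)$ for all $i$. Let $Q=\C v\oplus Q'$ with $Q'\subset v^\perp$. Then $\det(A|_Q)=a(v)\det(A_v'|_{Q'})$. Moreover, $A|_Q$ is positive definite exactly when $a(v)>0$ and $A_v'|_{Q'}$ is positive definite. Averaging over $Q'$ and then over $v$, we obtain
\begin{align*}
s_j(A)=\int a(v)\,s_{j-1}(A_v')\,dv,\qquad
s_j^+(A)=\int\max(a(v),0)\,s_{j-1}^+(A_v')\,dv .
\end{align*}
We compare the two integrands.

If $a(v)<0$, then $A_v\geq A$ and so $A_v\in\Gamma_{j-1}$. The first integrand is negative and the second is zero. If $a(v)>0$ and $s_{j-1}(A_v')\leq0$, the first is nonpositive and the second is nonnegative.

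Finally, let $a(v)>0$ and $s_{j-1}(A_v')>0$. As $A-A_v$ has rank one, $\sigma_{j-1}$ is affine on the segment from $A$ to $A_v$. It is positive at both ends, hence on the whole segment. Since $A\in\Gamma_{j-1}$, the segment lies in $\Gamma_{j-1}$. Therefore $A_v'\in\Gamma_{j-1}$, and the induction hypothesis gives $s_{j-1}^+(A_v')\geq s_{j-1}(A_v')$.
\end{proof}

\section{Consistency Lemmas}

Throughout this section we fix
\begin{align}\label{exponents}
1\leq j\leq n-1,\qquad k=j+1,\qquad 0<p\leq\frac1{j+2},\qquad q=1-(j+2)p\geq0 .
\end{align}
The speed is $f=\sigma_j^p$ on $\Gamma_j$ and $f=0$ elsewhere. For a time step $h>0$ we put $r=h^{1/4}$.

Let $D\subset\C^n$ be open, $x\in D$, and let $P\subset\C^n$ be a complex linear subspace of dimension $k$. We denote by $K_P(D,x)$ the Bergman kernel at $0$ of the slice
\begin{align*}
\{w\in P~:~|w|<r,\ x+w\in D\}.
\end{align*}
With $dP$ the invariant probability measure on the Grassmannian, we set
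\begin{align*}
\mathcal K(D,x)&=c_{n,j}\int K_P(D,x)\,dP,\qquad c_{n,j}=2^{j+2}\binom{n-1}{j}\frac{n\,\pi^k}{k\cdot k!},\\
\delta(D,x)&=\min\{r,\dist(x,\C^n\setminus D)\},\\
\Theta_h(D,x)&=h\,\mathcal K(D,x)^p\,\delta(D,x)^{-q}.
\end{align*}
A compact subset of a slice stays inside the slice under small changes of $(x,P)$, if nearby subspaces are identified by unitary maps close to the identity. Hence $K_P(D,x)$ is upper semicontinuous in $(x,P)$. It is at most $k!\pi^{-k}\delta(D,x)^{-2k}$. So $\mathcal K(D,\cdot)$ is well defined and upper semicontinuous.

One step of the scheme is the operation
\begin{align*}
T_hD=\{x\in D~:~\Theta_h(D,x)<1\}.
\end{align*}
It is monotone under inclusion and commutes with translations. Whether $x\in T_hD$ depends only on $D\cap B(x,r)$. If $B(x,r)\subset D$, then $\Theta_h(D,x)$ is a constant times $hr^{-1-jp}$, which tends to $0$ with $h$. From now on $h$ is so small that this number is less than $1$.

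For a continuous function $u$ we define
\begin{align*}
S_hu(x)=\inf\big\{c\in\R~:~x\in T_h\{u<c\}\big\}.
\end{align*}
Then $u(x)\leq S_hu(x)\leq\sup_{B(x,r)}u$. If $u\leq v$ on $B(x,r)$, then $S_hu(x)\leq S_hv(x)$. The operator $S_h$ commutes with translations and with the addition of constants. In particular, it preserves the class of $1$-Lipschitz functions.

\begin{lemma}\label{onestep}
If $D$ is pseudoconvex, so is $T_hD$. Consequently $S_h\mathcal Q\subset\mathcal Q$.
\end{lemma}

\begin{proof}
For fixed $P$, the set $\{(x,w)\in\C^n\times P:|w|<r,\ x+w\in D\}$ is linearly equivalent to the product of $D$ with a ball, so it is pseudoconvex. By Theorem \ref{berndtsson}, $\log K_P(D,\cdot)$ is plurisubharmonic on $D$.

A positive function $g$ has plurisubharmonic logarithm if and only if $|e^{\ell}|g$ is plurisubharmonic for every complex linear form $\ell$. This condition passes to integrals, so $\log\mathcal K(D,\cdot)$ is plurisubharmonic. By (P2), so is $-\log\delta(D,\cdot)$. Since $q\geq0$, the function $\log\Theta_h(D,\cdot)$ is plurisubharmonic, and $T_hD$ is pseudoconvex by (P3). The last assertion follows from (P4) and the identity $\{S_hu<c\}=\bigcup_{c'<c}T_h\{u<c'\}$.
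\end{proof}

We next estimate $S_h\phi-\phi$ for $\phi\in C^2$. For $a>0$ and $D=\{\phi<\phi(x)+a\}$, monotonicity gives
\begin{equation}\label{threshold}
\begin{aligned}
\Theta_h(D,x)<1\quad&\Longrightarrow\quad S_h\phi(x)\leq\phi(x)+a,\\
\Theta_h(D,x)\geq1\quad&\Longrightarrow\quad S_h\phi(x)\geq\phi(x)+a .
\end{aligned}
\end{equation}
The first estimate is crude, but it is uniform in $P$ and allows critical points.

\begin{lemma}\label{uniform}
Let $\ell=\partial\phi(x)$ and $M>0$. Assume that
\begin{align*}
\phi(x+w)-\phi(x)\leq2\re\ell(w)+M|w|^2\quad\text{for }|w|<r .
\end{align*}
Let $0<a\leq Mr^2/2$ and $D=\{\phi<\phi(x)+a\}$. Then, for every $P$,
\begin{align*}
K_P(D,x)\leq C\,\frac{|\ell|^2+a}{a^{k+1}}\qquad\text{and}\qquad
\Theta_h(D,x)\leq C\,\frac ha\,(|\ell|^2+a)^{p+q/2},
\end{align*}
where $C$ depends only on $n,j,p$ and $M$.
\end{lemma}

\begin{proof}
Let $N=2/(Mr^2)$, so that $aN\leq1$. Consider
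\begin{align*}
E=\{w\in P~:~2\re\ell(w)+N|\ell(w)|^2+M|w|^2<a\}.
\end{align*}
Since $2\re\ell(w)+N|\ell(w)|^2\geq-1/N$, we have $M|w|^2<a+1/N\leq Mr^2$ on $E$. Thus $E$ is contained in the slice. Writing $\ell_P=\ell|_P$, we get from Lemma \ref{ellipsoid}
\begin{align*}
K_P(D,x)\leq K_E(0)=\frac{k!}{\pi^k}\,\frac{M^{k-1}\big(aM+(aN+1)|\ell_P|^2\big)}{a^{k+1}},
\end{align*}
which proves the first bound.

Also, $D$ contains the ball about $x$ of radius $\min\{a/(4|\ell|),\sqrt{a/(2M)}\}$, and this radius is less than $r$. Hence $\delta(D,x)^{-1}\leq C(|\ell|^2+a)^{1/2}/a$. The second bound follows because $(k+1)p+q=1$.
\end{proof}

In the next two lemmas we consider sequences
\begin{align}\label{sequences}
h_i\to0,\qquad x_i\to x_0,\qquad \phi_i\to\phi\ \text{ in $C^2$ near $x_0$}.
\end{align}
Given $\eta>0$, we put $r_i=h_i^{1/4}$, $a_i=\eta h_i$ and $D_i=\{\phi_i<\phi_i(x_i)+a_i\}$. We write $\ell$, $L$ and $H$ for $\partial\phi$, $L_\phi$ and $\ker\partial\phi$ at $x_0$. The following is a version of H\"ormander's boundary asymptotics \cite[Theorem 3.5.1]{Ho65} for varying domains. The proof is his comparison with ellipsoids.

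\begin{lemma}\label{asymptotics}
Assume that $\ell_P=\ell|_P\neq0$ and that $L$ is positive definite on $P\cap H$. Then
\begin{align*}
\lim_{i\to\infty}a_i^{k+1}K_P(D_i,x_i)=\frac{k!}{\pi^k}\,|\ell_P|^2\det(L|_{P\cap H}).
\end{align*}
\end{lemma}

\begin{proof}
Choose $C_0>0$ such that $B(w)=L(w)+2C_0|\ell(w)|^2$ is positive definite on $P$. For $w\in P$ put
\begin{align*}
\psi_i(w)=\phi_i(x_i+w)-\phi_i(x_i),\qquad\widetilde\psi_i=\psi_i+C_0\psi_i^2,\qquad a_i'=a_i+C_0a_i^2 .
\end{align*}
For large $i$ the slice is $\{|w|<r_i,\ \widetilde\psi_i(w)<a_i'\}$. By Taylor's formula,
\begin{align*}
\widetilde\psi_i(w)=2\re\big(\ell_i(w)+b_i(w)\big)+B(w)+o(1)|w|^2\quad\text{for }|w|<r_i .
\end{align*}
Here $\ell_i\to\ell_P$, the $b_i$ form a bounded sequence of holomorphic quadratic forms, and $o(1)\to0$ uniformly as $i\to\infty$.

Choose a bounded sequence $e_i\in P$ with $\ell_i(e_i)=1$, and make the change of variables $y=w+b_i(w)e_i$. It is biholomorphic on a ball independent of $i$. Its differential at $0$ is the identity, so it does not change the kernel at $0$. In the new variables,
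\begin{align*}
\widetilde\psi_i=2\re\ell_i(y)+B(y)+o(1)|y|^2 .
\end{align*}
For large $i$, the image of $\{|w|<r_i\}$ contains $\{|y|<r_i/2\}$.

Fix $0<\varepsilon<1$, let $N_i=h_i^{-3/4}$, and define
\begin{align*}
E_i^-&=\{y\in P~:~2\re\ell_i(y)+(1+\varepsilon)B(y)+N_i|\ell_i(y)|^2<a_i'\},\\
E_i^+&=\{y\in P~:~2\re\ell_i(y)+(1-\varepsilon)B(y)<a_i'\}.
\end{align*}
On $E_i^-$ we have $B(y)<a_i'+1/N_i=o(r_i^2)$. Therefore, for large $i$, the image of the slice contains $E_i^-$ and is contained in $E_i^+$. Since $a_i'/a_i\to1$ and $a_iN_i\to0$, Lemma \ref{ellipsoid} yields
\begin{align*}
\lim_{i\to\infty}a_i^{k+1}K_{E_i^\pm}(0)=(1\mp\varepsilon)^{k-1}\frac{k!}{\pi^k}\,|\ell_P|^2\det(B|_{P\cap H}).
\end{align*}
As $B=L$ on $P\cap H$, we conclude by letting $\varepsilon\to0$.
\end{proof}

We can now identify the generator of the scheme.

\begin{lemma}\label{consistency}
In the situation \eqref{sequences}, let $d_i=\big(S_{h_i}\phi_i(x_i)-\phi_i(x_i)\big)/h_i$.
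\begin{itemize}
\item[(a)] If $\nabla\phi(x_0)=0$, then $d_i\to0$.
\item[(b)] If $\nabla\phi(x_0)\neq0$, then $\liminf d_i\geq F[\phi](x_0)$.
\item[(c)] If $\nabla\phi(x_0)\neq0$ and $L|_H\geq0$, then $\limsup d_i\leq F[\phi](x_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
We always have $d_i\geq0$. Fix $\eta>0$ and write $\Theta_i=\Theta_{h_i}(D_i,x_i)$. Since $a_i/r_i^2\to0$, Lemma \ref{uniform} applies for large $i$ with a fixed $M$. In case (a) it gives $\Theta_i\to0$. By \eqref{threshold}, $\limsup d_i\leq\eta$ for every $\eta>0$, which proves (a).

Assume now that $\ell\neq0$, and let $A=|\ell|^{-1}L|_H$. For almost every $P$, the intersection $P\cap H$ has dimension $j$. The image of the measure $|\ell_P|^2dP$ under $P\mapsto P\cap H$ is invariant under the unitary group of $H$, and its mass is $\frac kn|\ell|^2$. Hence
\begin{align*}
\int|\ell_P|^2\detp(L|_{P\cap H})\,dP=\frac kn\,|\ell|^{j+2}s_j^+(A).
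\end{align*}
By Lemma \ref{asymptotics}, Fatou's lemma and the choice of $c_{n,j}$,
\begin{align}\label{fatou}
\liminf_{i\to\infty}a_i^{j+2}\mathcal K(D_i,x_i)\geq|\nabla\phi(x_0)|^{j+2}\binom{n-1}{j}s_j^+(A).
\end{align}
We also have $\delta(D_i,x_i)/a_i\to1/|\nabla\phi(x_0)|$.

If $A\notin\Gamma_j$, then $F[\phi](x_0)=0$ and (b) is trivial. If $A\in\Gamma_j$, then \eqref{fatou}, Lemma \ref{algebra} and $(j+2)p+q=1$ give
\begin{align*}
\liminf_{i\to\infty}\Theta_i\geq\frac{|\nabla\phi(x_0)|\,\sigma_j(A)^p}{\eta}=\frac{F[\phi](x_0)}{\eta}.
\end{align*}
For each $\eta<F[\phi](x_0)$ we get $d_i\geq\eta$ for large $i$ from \eqref{threshold}. This proves (b).

For (c), suppose first that $A$ is positive definite. Lemma \ref{asymptotics} then applies to almost every $P$, and $a_i^{k+1}K_P(D_i,x_i)$ is uniformly bounded by Lemma \ref{uniform}. By dominated convergence, \eqref{fatou} is an equality and the lower limit is a limit. Since $s_j^+(A)=s_j(A)$, we find $\Theta_i\to F[\phi](x_0)/\eta$. So $\limsup d_i\leq\eta$ for each $\eta>F[\phi](x_0)$.

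If $A$ is only semidefinite, we apply this to $\phi_i+\varepsilon|\cdot-x_i|^2$. This change can only increase $d_i$. Letting $\varepsilon\to0$ and using the continuity of $f$, we obtain (c).
\end{proof}

\section{Preservation Result}

\subsection{Small powers}
Theorem \ref{main1}(i) is a consequence of the convergence of the scheme.

\begin{theorem}\label{convergence}
Let $j,p$ be as in \eqref{exponents}, and let $f$ be a speed of type $(j,p)$. Let $\Omega$ be a bounded pseudoconvex open set, $u_0=-\dist(\cdot,\C^n\setminus\Omega)$, and let $u$ be the solution of \eqref{flow} with initial function $u_0$. Then
\begin{align*}
u_h(\cdot,t):=S_h^{\lfloor t/h\rfloor}u_0\longrightarrow u(\cdot,t)\quad\text{as }h\to0,
\end{align*}
uniformly on $\C^n\times[0,T]$ for every $T$. Moreover, $u(\cdot,t)\in\mathcal Q$ for all $t$. In particular, $\Omega_t$ is pseudoconvex for all $t$.
\end{theorem}

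\begin{proof}
The functions $u_h$ are $1$-Lipschitz in $x$, nondecreasing in $t$, and satisfy $u_0\leq u_h\leq0$. Thus they vanish outside $\Omega$. By Lemma \ref{onestep}, $u_h(\cdot,t)\in\mathcal Q$.

We first control their dependence on $t$. Let $w$ be a bounded $1$-Lipschitz function and $w^\varepsilon$ its mollification at scale $\varepsilon$. Then $|w^\varepsilon-w|\leq\varepsilon$, $|\nabla w^\varepsilon|\leq1$ and $|\nabla^2w^\varepsilon|\leq C/\varepsilon$. Apply Lemma \ref{uniform} and \eqref{threshold} with $a$ a large multiple of $h$. We obtain constants $C_\varepsilon,h_\varepsilon>0$, independent of $w$, such that $S_hw^\varepsilon\leq w^\varepsilon+C_\varepsilon h$ for $h\leq h_\varepsilon$. By iteration,
\begin{align*}
w\leq S_h^Nw\leq w+2\varepsilon+C_\varepsilon Nh\quad\text{for all }N\geq0 .
\end{align*}
Taking $w=u_h(\cdot,s)$, we find for $s\leq t$ and $h\leq h_\varepsilon$
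\begin{align*}
0\leq u_h(\cdot,t)-u_h(\cdot,s)\leq2\varepsilon+C_\varepsilon(t-s+h).
\end{align*}
By the Arzel\`a--Ascoli argument, every sequence $h\to0$ has a subsequence along which $u_h$ converges, uniformly on each $\C^n\times[0,T]$, to a uniformly continuous function $v$ with $v(\cdot,0)=u_0$. Lemma \ref{classQ}(a) shows that $v(\cdot,t)\in\mathcal Q$.

We claim that $v$ solves \eqref{flow} for the speed $f_+$, which is the speed used in Section 3. Let $\phi\in C^2$, and let $v-\phi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. After adding $|x-x_0|^4+(t-t_0)^2$ to $\phi$, we may assume that it is a strict maximum on a compact neighborhood $U$.

Let $m_h$ be the maximum of $u_h-\phi$ over the points of $U$ whose time coordinate is an integer multiple of $h$. Suppose it is attained at $(x_h,t_h)$. Along our subsequence, $(x_h,t_h)\to(x_0,t_0)$. Put $\phi_h=\phi(\cdot,t_h-h)$. For small $h$ we have $u_h(\cdot,t_h-h)\leq\phi_h+m_h$ on $B(x_h,r)$, and therefore
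\begin{align*}
\phi(x_h,t_h)+m_h=u_h(x_h,t_h)=S_h\big(u_h(\cdot,t_h-h)\big)(x_h)\leq S_h\phi_h(x_h)+m_h .
\end{align*}
It follows that
\begin{align}\label{discrete}
\frac{\phi(x_h,t_h)-\phi(x_h,t_h-h)}{h}\leq\frac{S_h\phi_h(x_h)-\phi_h(x_h)}{h}.
\end{align}
The left side tends to $\partial_t\phi(x_0,t_0)$. If $\nabla\phi(x_0,t_0)=0$, Lemma \ref{consistency}(a) gives $\partial_t\phi\leq0$. Otherwise $L_\phi|_H\geq0$ by Lemma \ref{classQ}(b), and Lemma \ref{consistency}(c) gives $\partial_t\phi\leq|\nabla\phi|f_+(\lambda[\phi])$. Hence $v$ is a subsolution.

At a local minimum of $v-\phi$, the same argument gives the reverse of \eqref{discrete}. Parts (a) and (b) of Lemma \ref{consistency} then show that $v$ is a supersolution. This proves the claim.

By Lemma \ref{positivepart}, $v$ also solves \eqref{flow} for the speed $f$, so $v=u$ by uniqueness. All subsequential limits therefore agree, and the theorem follows.
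\end{proof}

\subsection{Speeds vanishing on degenerate Levi forms}
We turn to Theorem \ref{main2}(i). For these speeds, analytic discs serve as barriers.

\begin{theorem}\label{degenerate}
Let $n\geq2$ and let $f$ be a speed satisfying \eqref{vanishing}. Then $f$ preserves pseudoconvexity.
\end{theorem}

\begin{proof}
By monotonicity, $f_+(\lambda)=0$ whenever $\min_a\lambda_a\leq0$. Let $\Omega$ be bounded and pseudoconvex, and let $u$ be the solution for the speed $f_+$ with initial function $u_0=-\dist(\cdot,\C^n\setminus\Omega)$. By Lemma \ref{positivepart}, it is enough to show that $u(\cdot,T)\in\mathcal Q$ for each $T>0$. Since $f_+\geq0$, the time independent function $u_0$ is a subsolution. By comparison, $u_0\leq u\leq0$ and $u$ is nondecreasing in $t$.

We claim that every disc $\gamma$ with $\gamma(\overline\Delta)\subset\Omega$ satisfies
\begin{align}\label{maximum}
\max_{\zeta\in\overline\Delta}u(\gamma(\zeta),T)\leq c:=\max_{\zeta\in\partial\Delta}u(\gamma(\zeta),T).
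\end{align}
We have $u(\gamma(\zeta),t)\leq c$ on $\partial\Delta\times[0,T]$ by monotonicity in $t$. The same bound holds on $\overline\Delta\times\{0\}$ by (P2) and the maximum principle.

Suppose that \eqref{maximum} fails. Then there are $\eta,\beta>0$ such that, for every $N>0$, the function
\begin{align*}
u(x,t)-N|x-\gamma(\zeta)|^m-\frac{\eta}{T-t}
\end{align*}
has a maximum at least $c+\beta$ on $\C^n\times\overline\Delta\times[0,T)$. Here $m$ is the exponent from Section 2.1. Let $(x_0,\zeta_0,t_0)$ be a maximum point and $b=x_0-\gamma(\zeta_0)$. Since $u$ is bounded, $b\to0$ as $N\to\infty$. By uniform continuity we can fix $N$ so that $u(\gamma(\zeta_0),t_0)>c$. Then $|\zeta_0|<1$ and $t_0>0$.

If $b=0$, the admissible test function $N|x-x_0|^m+\eta/(T-t)$ gives $\eta/(T-t_0)^2\leq0$, which is false. If $b\neq0$, choose a complex hyperplane $V$ that does not contain $\gamma'(\zeta_0)$ and is different from $b^\perp$. The formula $x=b+\gamma(\zeta)+v$, with $v\in V$, defines holomorphic coordinates $(\zeta,v)$ near $x_0$. Put
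\begin{align*}
\phi(x,t)=N|b+v|^m+\frac{\eta}{T-t}.
\end{align*}
Then $u-\phi$ has a local maximum at $(x_0,t_0)$, and $\nabla\phi\neq0$ there. The function $\phi(\cdot,t_0)$ is constant on the complex curve $\{v=0\}$ through $x_0$. So $\gamma'(\zeta_0)\in H$ and $L_\phi(\gamma'(\zeta_0))=0$. Thus $f_+(\lambda[\phi])=0$, and again $\eta/(T-t_0)^2\leq0$. This contradiction proves \eqref{maximum}.

Now let $G=\{u(\cdot,T)<c'\}$. If $c'>0$, then $G=\C^n$. If $c'\leq0$, then $G\subset\Omega$. Take a family of discs as in (P1) for the set $G$. As $\Omega$ is pseudoconvex, $\gamma_1(\overline\Delta)\subset\Omega$. Then \eqref{maximum} gives $\gamma_1(\overline\Delta)\subset G$. Hence $G$ is pseudoconvex.
\end{proof}

\section{Non-preservation Result}

\subsection{Short time expansion}
We need the position of the evolving boundary only to first order in $t$. This requires no regularity of the speed beyond continuity.

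\begin{lemma}\label{expansion}
Let $\rho:\C^n\to\R$ be smooth, with $\rho\to+\infty$ at infinity and $\nabla\rho\neq0$ on $\{\rho=0\}$. Let $\Omega=\{\rho<0\}$. Choose $a>0$ with $\nabla\rho\neq0$ on $\{|\rho|\leq2a\}$, and put $\theta(s)=\max(-a,\min(s,a))$. Let $u$ be the solution of \eqref{flow} with initial function $\theta\circ\rho$.

Given $\varepsilon>0$, let $G$ be a smooth function of compact support with $|G-F[\rho]|\leq\varepsilon/2$ on $\{|\rho|\leq2a\}$. Then for all small $t\geq0$,
\begin{align}\label{barriers}
\theta\big(\rho+t(G-\varepsilon)\big)\leq u(\cdot,t)\leq\theta\big(\rho+t(G+\varepsilon)\big).
\end{align}
In particular,
\begin{align}\label{inclusions}
\{\rho+t(G+\varepsilon)<0\}\subset\Omega_t\subset\{\rho+t(G-\varepsilon)<0\}.
\end{align}
\end{lemma}

\begin{proof}
Put $w^\pm=\rho+t(G\pm\varepsilon)$. As $t\to0$, we have $F[w^\pm]\to F[\rho]$ uniformly on $\{|\rho|\leq2a\}$. So for a short time, $w^+$ is a classical supersolution and $w^-$ is a classical subsolution on $\{|\rho|<2a\}$, both with nonvanishing gradient. For a short time, the functions $\theta\circ w^\pm$ are also locally constant on $\{|\rho|>3a/2\}$. By Lemma \ref{viscosity}(c), they are a supersolution and a subsolution on all of $\C^n$. Parts (b) and (d) of that lemma give \eqref{barriers} and \eqref{inclusions}.
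\end{proof}

\subsection{A necessary condition}
Both negative results come from one family of examples.

\begin{theorem}\label{necessary}
Let $n\geq3$ and let $f$ be a speed. Assume that there are $\mu_1,\dots,\mu_{n-2}\geq0$ and $W_0>1$ such that
\begin{align}\label{failure}
W_0\,f\Big(\frac{\mu_1}{W_0^3},\frac{\mu_2}{W_0},\dots,\frac{\mu_{n-2}}{W_0},0\Big)<f(\mu_1,\dots,\mu_{n-2},0).
\end{align}
Then there is a bounded pseudoconvex domain $\Omega$ with smooth boundary such that $\Omega_t$ is not pseudoconvex for any small $t>0$. For each such $t$ there is also a bounded strictly pseudoconvex domain $\Omega'$ with smooth boundary such that $\Omega'_t$ is not pseudoconvex.
\end{theorem}

\begin{proof}
Let $R=(W_0^2-1)^{1/2}$. Choose a smooth, convex, nondecreasing and unbounded function $\chi$ that vanishes on $(-\infty,R^2+1]$. Define
\begin{align*}
\rho(z)=\sum_{a=1}^{n-2}\mu_a|z_a|^2+|z_n+z_1z_{n-1}|^2+\chi\big(|z_1|^2+\dots+|z_{n-1}|^2\big)-1 .
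\end{align*}
In the global holomorphic coordinates $(z_1,\dots,z_{n-1},z_n+z_1z_{n-1})$, this is a convex exhaustion function with minimum $-1$. Hence $\rho$ is plurisubharmonic, and $\Omega=\{\rho<0\}$ is a bounded pseudoconvex domain with smooth boundary.

Consider the discs
\begin{align*}
\gamma_s(\zeta)=(0,\dots,0,\zeta,s),\qquad|\zeta|\leq R,\quad s\geq0 .
\end{align*}
We have $\rho\circ\gamma_s=s^2-1$, so $\gamma_1$ lies in $\partial\Omega$. At the point $\gamma_1(\zeta)$,
\begin{align*}
\partial\rho(v)=v_n+\zeta v_1,\qquad L_\rho(v)=\sum_{a=1}^{n-2}\mu_a|v_a|^2+|v_n+\zeta v_1|^2 .
\end{align*}
Thus $|\partial\rho|=W:=(1+|\zeta|^2)^{1/2}$. If $e_1,\dots,e_n$ is the standard basis, the vectors
\begin{align*}
(e_1-\zeta e_n)/W,\quad e_2,\ \dots,\ e_{n-1}
\end{align*}
form an orthonormal basis of $H$. In this basis $L_\rho|_H$ is diagonal, with entries $\mu_1/W^2,\mu_2,\dots,\mu_{n-2},0$. Therefore
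\begin{align*}
F[\rho](\gamma_1(\zeta))=2W f\Big(\frac{\mu_1}{W^3},\frac{\mu_2}{W},\dots,\frac{\mu_{n-2}}{W},0\Big).
\end{align*}
By \eqref{failure}, there are $c\in\R$ and $\varepsilon>0$ such that
\begin{align*}
F[\rho](\gamma_1(0))>c+2\varepsilon,\qquad F[\rho](\gamma_1(\zeta))<c-2\varepsilon\quad\text{for }|\zeta|=R .
\end{align*}

Take $\theta$, $u$ and $G$ as in Lemma \ref{expansion}. By continuity there is $0<\tau<1$ such that, for $|s-1|\leq\tau$,
\begin{align*}
G(\gamma_s(0))-\varepsilon>c,\qquad G(\gamma_s(\zeta))+\varepsilon<c\quad\text{for }|\zeta|=R .
\end{align*}
Put $s_t=(1-ct)^{1/2}$, so that $\rho\circ\gamma_s\leq-ct$ for $0\leq s\leq s_t$, with equality at $s=s_t$. For all small $t>0$, \eqref{barriers} gives
\begin{itemize}
\item[(a)] $u(\cdot,t)<0$ on the closed disc $\gamma_0$,
\item[(b)] $u(\cdot,t)<0$ on the boundary of $\gamma_s$ for $0\leq s\leq s_t$,
\item[(c)] $u(\gamma_{s_t}(0),t)>0$.
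\end{itemize}
Indeed, for $s\leq1-\tau$ the function $\rho\circ\gamma_s$ is bounded above by a negative constant, which gives (a) and this part of (b). For $1-\tau\leq s\leq s_t$ we have $\rho+t(G+\varepsilon)<-ct+ct=0$ on the boundary of $\gamma_s$. At $\gamma_{s_t}(0)$ we have $\rho+t(G-\varepsilon)>-ct+ct=0$. Statements (a)--(c) show that $\Omega_t=\{u(\cdot,t)<0\}$ violates (P1).

Fix such a time $t$. For small $\kappa>0$, the function $\rho'=\rho+\kappa|z|^2$ defines a bounded strictly pseudoconvex domain $\Omega'$ with smooth boundary. Let $u'$ be the solution with initial function $\theta\circ\rho'$. As $\kappa\to0$, we have $\theta\circ\rho'\to\theta\circ\rho$ uniformly, so $u'\to u$ uniformly by comparison. The statements (a)--(c) are strict inequalities on compact sets. Hence they hold for $u'$ when $\kappa$ is small, and $\Omega_t'$ is not pseudoconvex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
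Since $j\leq n-2$, we may take $\mu_1=\dots=\mu_j=1$ and $\mu_a=0$ for $a>j$. By continuity, $f=\sigma_j^p$ on $[0,\infty)^{n-1}$. So \eqref{failure} reads
\begin{align*}
W_0^{\,1-(j+2)p}<1,
\end{align*}
which holds for every $W_0>1$ when $p>1/(j+2)$. Theorem \ref{necessary} gives the result.
\end{proof}

\begin{remark}\label{smooth}
Let $M_t$ be a smooth solution of the flow with $M_0=\partial\Omega$. For the Levi flow it exists for a short time by \cite{HK99}. Its normal velocity at $t=0$ is $f(\lambda[\rho])$, so
\begin{align*}
\rho+tF[\rho]=o(t)\quad\text{uniformly on }M_t .
\end{align*}
The domain bounded by $M_t$ therefore satisfies the inclusions \eqref{inclusions} for small $t$. The discs in the proof of Theorem \ref{necessary} show that it is not pseudoconvex. Thus the Levi form of the smooth hypersurface $M_t$ has a negative eigenvalue at some point, for every small $t>0$.
\end{remark}

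\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Homogeneity gives $f(0)=0$, so $f\geq0$ on $[0,\infty)^{n-1}$. If $f$ preserves pseudoconvexity, then \eqref{failure} never holds. Hence, for all $\mu_a\geq0$ and $W>1$,
\begin{align*}
f(\mu_1,\dots,\mu_{n-2},0)&\leq W^{1-d}f(\mu_1W^{-2},\mu_2,\dots,\mu_{n-2},0)\\
&\leq f(\mu_1W^{-2},\mu_2,\dots,\mu_{n-2},0).
\end{align*}
Letting $W\to\infty$, we see that replacing $\mu_1$ by $0$ does not decrease the value of $f$. By symmetry we may do the same with $\mu_2,\dots,\mu_{n-2}$ in turn. This gives
\begin{align*}
0\leq f(\mu_1,\dots,\mu_{n-2},0)\leq f(0)=0,
\end{align*}
which is \eqref{vanishing}.
\end{proof}

\end{document}
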